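\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Modular branching in characteristic two]
{Modular branching in characteristic two: a rule for all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an irreducible rational representation of $GL_n$ in positive characteristic. Kleshchev's branching rule describes the first level of the socle of the restriction of $L$ to $GL_{n-1}$. In characteristic two we determine the whole socle, for every $n$ and every $L$, by a recursive combinatorial rule. The same rule gives the socle of the tensor product of $L$ with any exterior power of the natural representation, and the socle of the $S_k$-fixed points of any irreducible $2$-modular representation of a symmetric group.
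\end{abstract}
\maketitle

\section{Introduction}

The modular branching problem asks for the irreducible $GL_{n-1}$-submodules of an irreducible $GL_n$-module $L(\lambda)$ in characteristic $p$. The restriction of $L(\lambda)$ is a direct sum of levels, indexed by the last coordinate of the weights. Kleshchev \cite{Kl} solved the problem in the first level, and Brundan \cite{Br} extended that result to quantum groups. Brundan, Kleshchev and Suprunenko \cite{BKS} determined when the restriction is semisimple. Shchigolev \cite{Sh1, Sh2} constructed families of high weight vectors in higher levels, and decided their existence when fewer than $p$ boxes are removed from a single row. The general problem, for which we refer to the introduction of \cite{Sh1}, has to our knowledge remained open for every prime. The goal of this paper is to solve it for $p=2$. We do not solve it for odd $p$.

\subsection{Main results}
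Let $\Bbbk$ be an algebraically closed field of characteristic two, and let $V=\Bbbk^n$. The \emph{gaps} of $\theta\in\Z^n$ are the differences $\theta_i-\theta_{i+1}$. A dominant weight $\theta$ determines two dominant weights
\[
\lambda=\lceil\theta/2\rceil,\qquad \mu=\lfloor\theta/2\rfloor,
\]
where each entry is rounded. Let $k$ be the number of odd entries of $\theta$. We call $\theta$ a \emph{Pieri weight} if $L(\lambda)$ embeds in $L(\mu)\otimes\Lambda^kV$. By Pieri's formula, the socle of $L(\mu)\otimes \Lambda^kV$ is multiplicity free and all of its constituents arise in this way. A sequence of integers is called \emph{Pieri} if it is empty or congruent modulo $4$ to a Pieri weight.

A partition $\lambda$ is \emph{restricted} if its transpose $\lambda^t$ has distinct non-zero parts. Every partition has a unique expansion $\lambda=\sum_j2^j\lambda(j)$ with all $\lambda(j)$ restricted. For partitions $\mu\subseteq\lambda$ put
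\[
x(\lambda,\mu)=\left(-\lambda^t_i-\mu^t_i\right)_{1\le i\le\lambda_1}.
\]
Twisting by the determinant, we may assume in the branching problem that $\lambda_n=0$.

\begin{theorem}[Theorem \ref{T:branching}]\label{T:intro1}
Let $\lambda$ be a partition with at most $n-1$ parts. The $GL_{n-1}$-socle of the $GL_n$-module $L(\lambda)$ is the multiplicity free sum of the $L(\mu)$, over the partitions $\mu$ such that, for every $j$, the diagram $\lambda(j)/\mu(j)$ is a horizontal strip and $x(\lambda(j),\mu(j))$ is Pieri.
\end{theorem}

It remains to decide which weights are Pieri. For a sequence $z=(z_0,\ldots,z_r)$ of non-negative integers, let $\theta(z)$ be the dominant weight with $z_t$ entries equal to $t$. Let $\bar a\in\{0,1\}$ be the residue of $a$ modulo $2$.

\begin{theorem}[Propositions \ref{P:mod4}, \ref{P:distinct}, \ref{P:digits} and \ref{P:vanishing}]\label{T:intro2}
Let $\theta\in\Z^n$ be dominant.
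\begin{enumerate}
\item Whether $\theta$ is Pieri depends only on its gaps modulo $4$. It is Pieri if all gaps are even, and it is not Pieri if some gap is congruent to $3$.
\end{enumerate}
Assume now that the gaps of $\theta$ are at most $2$ and not all even.
\begin{enumerate}\setcounter{enumi}{1}
\item Suppose that the odd entries of $\theta$ are distinct and $\theta_n\in\{0,1\}$. Then $\theta$ is Pieri if and only if $x(\lceil\theta/2\rceil,\lfloor\theta/2\rfloor)$ is Pieri.
\item Suppose that $\theta=\theta(z_0,\ldots,z_r)$, with $z_0,z_r>0$, has a repeated odd entry and a repeated even entry. If two adjacent terms of $z_1,\ldots,z_{r-1}$ are even, then $\theta$ is not Pieri. Otherwise $\theta$ is Pieri if and only if both
\[
\theta(1,\bar z_1,\ldots,\bar z_{r-1},1)\quad\text{and}\quad
\theta(\lfloor z_0/2\rfloor,\ldots,\lfloor z_r/2\rfloor)
\]
are Pieri.
\end{enumerate}
\end{theorem}

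Adding a constant to $\theta$ does not change its gaps, so every weight is covered. The new sequences in (2) and (3) have fewer than $n$ entries. Hence Theorem \ref{T:intro2} is a terminating algorithm. It also gives a branching rule for symmetric groups, see Section \ref{S:sym}, where the reader will find examples.

We prove both theorems by passing, through skew Howe duality \cite{Do, AR}, to tilting modules for another general linear group. This way of studying irreducible modules was used by Mathieu and Papadopoulo \cite{MP}. In characteristic two, restricted partitions correspond to tilting modules that are projective over the Frobenius kernel. This is what makes the recursion close up, and it fails for odd $p$.

It would be convenient to know Donkin's tilting module conjecture, which identifies the smallest of these tilting modules with projective covers. It has counterexamples in other types \cite{BNPS1}; see \cite{BNPS2} for a discussion of type $A$. We do not assume it. In its place we use a descent theorem, proved in the appendix by varying the rank of the group.

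\section{Tilting modules}\label{S:tilting}

\subsection{Notation}
Let $G=GL_N=GL(W)$, where $W$ has a basis $w_1,\ldots,w_N$ of weights $\epsilon_1,\ldots,\epsilon_N$. Let $B=\TT U$ be the upper triangular Borel subgroup and $B^-$ the opposite one. Let $G_1$ and $U_1$ be the Frobenius kernels, and $Y^{[1]}$ the Frobenius twist of a module $Y$. We write $\one=(1,\ldots,1)$, $2\rho$ for the sum of the positive roots, $w_0$ for the longest element of the Weyl group, and $F_i$ for the root vector of weight $-\alpha_i=\epsilon_{i+1}-\epsilon_i$.

Let $L(\gamma)$, $\Delta(\gamma)$, $\nabla(\gamma)$ and $T(\gamma)$ be the irreducible, Weyl, induced and indecomposable tilting modules of highest weight $\gamma$. Fix a highest weight vector $t_\gamma\in T(\gamma)$. Let $\tau_\gamma$ be the linear form on $T(\gamma)$ that is $1$ on $t_\gamma$ and zero on the other weight spaces. A $U$-fixed weight vector is called \emph{primitive}. The primitive vectors of weight $\gamma$ in $M$ form the space $M^U_\gamma=\Hom_G(\Delta(\gamma),M)$. We shall use the following facts.

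\begin{itemize}
\item[(F1)] Tilting modules, and modules with a good filtration, are preserved by tensor products and by restriction to Levi subgroups. If $M$ has a Weyl filtration and $X$ a good filtration, then $\Ext^1_G(M,X)=0$. In particular, every vector in $X^U_\gamma$ is the image of $t_\gamma$ under a map $T(\gamma)\to X$ \cite[II.4, E.1--E.7]{Ja}.
\item[(F2)] $T(\gamma)$ is $G_1$-projective if and only if all gaps of $\gamma$ are positive. If $C$ and $Y$ are tilting and $C$ is $G_1$-projective, then $C\otimes Y^{[1]}$ is tilting \cite[E.8, E.9]{Ja}.
\item[(F3)] Call a $GL_{N+1}$-module \emph{bounded below by $c$} if all entries of its weights are at least $c$. Its \emph{truncation} is the $GL_N$-module spanned by the weight spaces with last entry $c$. Truncation is exact, takes $T(\gamma,c)$ and $\nabla(\gamma,c)$ to $T(\gamma)$ and $\nabla(\gamma)$, and is surjective on homomorphisms between tilting modules \cite[Section 1]{Do}.
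\item[(F4)] A primitive vector of $\nabla(\kappa)\otimes M$ is determined by its \emph{leading term}, that is, its component in $\nabla(\kappa)_\kappa\otimes M$. This is Frobenius reciprocity.
\end{itemize}
Observe, by weights, that a vector in a truncation is fixed by $U$ (or $U_1$) if and only if it is fixed by the corresponding subgroup of $GL_{N+1}$. Recall also that a linear map between $G$-modules that commutes with a Borel subgroup commutes with $G$ \cite[II.4.7]{Ja}.

\subsection{Essential weights}
Let $C$ be a tilting module. A linear form on $C^U_\gamma$ is \emph{essential} if it equals $\tau_\gamma a$ for some $a\in\Hom_G(C,T(\gamma))$. A vector in $C^U_\gamma$ is \emph{split} if some essential form is non-zero on it; equivalently, it is the highest weight vector of a direct summand $T(\gamma)$. Thus a form is essential if and only if it vanishes on all non-split vectors. Homomorphisms take non-split vectors to non-split vectors.

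\begin{definition}
Let $X$ have a good filtration, with $\dim X^U_\gamma=1$. Then $\gamma$ is \emph{essential in $X$} if every map from a tilting module to $X$ kills the non-split primitive vectors of weight $\gamma$.
\end{definition}

A \emph{cover} of $X$ is a surjection $C\to X$, with $C$ tilting, whose kernel has a good filtration. Every map from a tilting module to $X$ lifts to $C$. Hence $\gamma$ is essential in $X$ if and only if the non-zero form $C^U_\gamma\to X^U_\gamma\cong\Bbbk$ is essential. If $C$ has highest weight $\kappa$, with multiplicity one, then the non-zero map $C\to\nabla(\kappa)$, unique up to a scalar, is a cover. Covers are preserved by restriction to Levi subgroups and by tensoring with tilting modules.

\subsection{Forms attached to basic weights}
A weight $\beta$ is \emph{basic} if each of its gaps is $1$ or $2$. Then
\[
\nu=\nu(\beta)=w_0\beta+2\rho
\]
is dominant, and $\nabla(\nu)$ has lowest weight $\beta-2\rho$. In the rest of this section $\beta$ is basic and $C$ is a $G_1$-projective tilting module. A \emph{$\beta$-form} on $C$ is a $B$-homomorphism $C^{U_1}\to\Bbbk_\beta$.

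Let $E\in\mathrm{Dist}(U_1)$ be the product of the positive root vectors. The group $B$ acts on $E$ by the character $2\rho$. Since $C$ is free over $U_1$, the element $E$ induces an isomorphism from the $U_1$-coinvariants of $C$ to $C^{U_1}$. For a $G_1\TT$-map $\psi:C\to\nabla(\nu)$ define
\[
\ell_\psi(Ey)=\text{the coefficient of the lowest weight vector in }\psi(y).
\]
By Frobenius reciprocity for $B$, the assignment $\psi\mapsto\ell_\psi$ is a bijection from $\Hom_G(C,\nabla(\nu))$ to the space of $\beta$-forms. Note that $\ell_{\psi a}=\ell_\psi a$ for every $G_1\TT$-map $a$ between modules free over $U_1$.

\begin{lemma}\label{L:top}
There is a surjection $T(\beta)\to\Delta(\nu)$ that factors, as a $G_1\TT$-map, through the natural map $T(\beta)\to Z(\beta)=\ind_{B^-}^{G_1B^-}\Bbbk_\beta$. Moreover, $\tau_\beta$ is a $\beta$-form, and $\tau_\beta=\ell_\pi$ for a $G$-map $\pi:T(\beta)\to\nabla(\nu)$ with image $L(\nu)$.
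\end{lemma}

\begin{proof}
By \cite[II.9.2]{Ja}, the module $Z(\beta)$ is coinduced from the character $\beta-2\rho$ of $B^-$. So it is free over $U_1$ on a generator of that weight, and there is a $G_1B^-$-map $Z(\beta)\to\Delta(\nu)$ taking the generator to a lowest weight vector. The composite $T(\beta)\to\Delta(\nu)$ commutes with $B^-$, hence with $G$. Write $t_\beta=Ey$ with $y$ of weight $\beta-2\rho$. Since $t_\beta$ has non-zero image in $Z(\beta)$, the vector $y$ maps to a generator. Thus the composite is surjective. Let $\pi$ be its composite with $\Delta(\nu)\to\nabla(\nu)$. Then $\ell_\pi$ is a non-zero form supported on the line $\Bbbk t_\beta$, and we rescale $\pi$.
\end{proof}

\begin{definition}
A \emph{tower} over $(C,\beta)$ consists of a $G_1$-projective tilting module $C^{(m)}$ and a basic weight $\beta^{(m)}$ for each group $GL_{N+m}$, $m\geq0$, such that:
\begin{itemize}
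\item $C^{(0)}=C$, $\beta^{(0)}=\beta$, and $\beta^{(m+1)}=(\beta^{(m)},c_m)$ for some integer $c_m$.
\item $C^{(m+1)}$ is bounded below by $c_m$, and its truncation is $C^{(m)}$.
\end{itemize}
A $\beta$-form $\ell$ is \emph{stable} if, for some tower, there are $\beta^{(m)}$-forms $\ell^{(m)}$ on $C^{(m)}$ such that $\ell^{(0)}=\ell$ and $\ell^{(m+1)}$ restricts to $\ell^{(m)}$.
\end{definition}

By (F3), the form $\tau_\beta a$ is stable with respect to any given tower, for every $G$-map $a:C\to T(\beta)$. Theorem \ref{T:descent} in the appendix says that \emph{a stable $\beta$-form that vanishes on $C^U_\beta$ is zero}. We say that a $\beta$-form is essential if its restriction to $C^U_\beta$ is. The rest of this section proves the following.

\begin{theorem}\label{T:forms}
Let $\ell=\ell_\psi$ be a non-zero stable $\beta$-form on $C$.
\begin{enumerate}
\item The form $\ell$ is essential if and only if $\psi(C)=L(\nu)$.
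\item Let $Y$ be tilting and let $\ell'$ be a non-zero linear form on $Y^U_\sigma$. The form $\ell'\circ(\ell\otimes1)$ on $(C\otimes Y^{[1]})^U_{\beta+2\sigma}$ is essential if and only if $\ell$ and $\ell'$ are essential.
\end{enumerate}
\end{theorem}

The form in (2) makes sense because $(C\otimes Y^{[1]})^{U_1}=C^{U_1}\otimes Y^{[1]}$ and $\ell$ is $U$-invariant.

\begin{lemma}\label{L:tensor}
Let $Y$ be tilting, $u\in C^U_\beta$ and $v\in Y^U_\sigma$. If $u\otimes v$ is split in $C\otimes Y^{[1]}$, then $v$ is split, and $\tau_\beta a(u)\neq0$ for some $G_1\TT$-map $a:C\to T(\beta)$.
\end{lemma}

\begin{proof}
Since $T(\beta+2\sigma)$ is a summand of $T(\beta)\otimes T(\sigma)^{[1]}$, some $G$-map takes $u\otimes v$ to $t_\beta\otimes t_\sigma$. View it as a map
\[
Y^{[1]}\to\Hom_{G_1}(C,T(\beta))\otimes T(\sigma)^{[1]}.
\]
By Lemma \ref{L:top}, the linear form $a\mapsto\tau_\beta a(u)$ on the first factor is $B$-invariant, hence $G$-invariant. Composing with it gives a $G$-map $Y\to T(\sigma)$ that takes $v$ to $t_\sigma$. In particular the form is non-zero, and so it is non-zero in weight zero.
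\end{proof}

\begin{lemma}\label{L:split}
Assume that there is a tower over $(C,\beta)$. If $u\in C^U_\beta$ and $\tau_\beta a(u)\ne0$ for some $G_1\TT$-map $a:C\to T(\beta)$, then $u$ is split.
\end{lemma}

\begin{proof}
Choose a $G$-map $j:T(\beta)\to C$ with $j(t_\beta)=u$. Let $\circ$ denote contravariant duality, and identify $C$ and $T(\beta)$ with their duals. Then $j^\circ a^\circ=(aj)^\circ$ is non-zero on $t_\beta$. Since $a^\circ(t_\beta)\in C^{U_1}$, the stable $\beta$-form $\tau_\beta j^\circ$ is non-zero. By Theorem \ref{T:descent} it is non-zero on a primitive vector, which we write as $i(t_\beta)$ for a $G$-map $i:T(\beta)\to C$. Thus $j^\circ i$ is non-zero on $t_\beta$, and so is its dual $i^\circ j$. Hence $\tau_\beta i^\circ(u)\neq0$.
\end{proof}

We can now prove the theorem. If $\ell$ is essential, then it agrees on $C^U_\beta$ with $\tau_\beta a$ for a $G$-map $a$. The difference is stable, so $\ell=\tau_\beta a$ on all of $C^{U_1}$, by Theorem \ref{T:descent}. Hence $\psi=\pi a$ has image $L(\nu)$. Conversely, if $\psi(C)=L(\nu)$, then $\psi=\pi a$ for a $G_1\TT$-map $a$, by the projectivity of $C$. So $\ell=\tau_\beta a$, and Lemma \ref{L:split} shows that $\ell$ vanishes on non-split vectors. This proves (1).

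If $\ell$ and $\ell'$ are essential, write $\ell=\tau_\beta a$ on $C^{U_1}$, as above, and $\ell'=\tau_\sigma a'$. Then the form in (2) is $(\tau_\beta\otimes\tau_\sigma)(a\otimes a')$, which is essential. Conversely, assume that the form in (2) is essential. Let $u$ and $v$ be any primitive vectors with $\ell(u)\neq0$ and $\ell'(v)\ne0$; such $u$ exist by Theorem \ref{T:descent}. Then $u\otimes v$ is split, so $u$ and $v$ are split by the two lemmas. This completes the proof of Theorem \ref{T:forms}.

\section{Skew Howe duality}\label{S:howe}

Let $\mathcal E_V$ be the exterior algebra of $V\otimes W$. As a $G$-module it is the sum of all $\Lambda^{a_1}W\otimes\cdots\otimes\Lambda^{a_n}W$. So it is tilting, and $T(\gamma)$ is a summand whenever the entries of $\gamma$ lie between $0$ and $n$. Write such a weight as $\gamma=\lambda^t$. The Cauchy filtrations \cite[III.2]{ABW}, with factors $\Delta(\lambda)\boxtimes\nabla(\lambda^t)$ or $\nabla(\lambda)\boxtimes\Delta(\lambda^t)$, give isomorphisms of $GL(V)$-modules
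\begin{equation}\label{E:howe}
(\mathcal E_V)^U_\gamma\cong\Delta(\lambda),\qquad
\Hom_G(\mathcal E_V,\nabla(\gamma))\cong\nabla(\lambda)^*.
\end{equation}
The evaluation pairing of these two spaces is non-zero, so it defines the canonical map $\Delta(\lambda)\to\nabla(\lambda)$. Since maps to $\nabla(\gamma)$ lift to $T(\gamma)$, it follows that $\rad\Delta(\lambda)$ is the space of non-split vectors.

\begin{proposition}\label{P:howe1}
Let $\lambda\neq0$ have at most $n-1$ parts, and let $\lambda/\mu$ be a horizontal strip of $k$ boxes. Put $N=\lambda_1$, $\gamma=\lambda^t$ and $\gamma'=\mu^t\in\Z^N$. Then $L(\mu)$ embeds in the restriction of $L(\lambda)$ to $GL_{n-1}$ if and only if $\gamma$ is essential in $\nabla(\gamma')\otimes\Lambda^kW$ and $\gamma'$ is essential in $\nabla(\gamma)\otimes\Lambda^kW^*$.
\end{proposition}

\begin{proof}
Write $V=V'\oplus\Bbbk$, so that $\mathcal E_V=\bigoplus_j\mathcal E_{V'}\otimes\Lambda^jW$. By the classical branching rule and (F1), there are non-zero $GL(V')$-maps $\Delta(\lambda)\to\nabla(\mu)$ and $\Delta(\mu)\to\nabla(\lambda)$, unique up to scalars and dual to each other. Thus $L(\mu)$ embeds in $L(\lambda)$ if and only if both maps vanish on the radicals.

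Consider the $GL(V')$-invariant pairing
\[
(\mathcal E_V)^U_\gamma\times\Hom_G(\mathcal E_{V'},\nabla(\gamma'))\to(\nabla(\gamma')\otimes\Lambda^kW)^U_\gamma\cong\Bbbk
\]
that takes $(u,\phi)$ to the image under $\phi\otimes1$ of the $k$-th component of $u$. Some $\phi\otimes1$ restricts to the cover $T(\gamma')\otimes\Lambda^kW\to\nabla(\gamma')\otimes\Lambda^kW$. So the pairing is non-zero, and it gives the first map by (\ref{E:howe}). For the same reason, it kills the non-split vectors $u$ exactly when $\gamma$ is essential.

The second map is given by the evaluation pairing of $(\mathcal E_{V'})^U_{\gamma'}$ with the summand $\Hom_G(\mathcal E_{V'},\nabla(\gamma)\otimes\Lambda^kW^*)$ of $\nabla(\lambda)^*$. The weights of the cover $T(\gamma)\otimes\Lambda^kW^*$ have entries between $0$ and $n-1$, so its indecomposable summands occur in $\mathcal E_{V'}$. We conclude in the same way.
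\end{proof}

Let $\widehat W=W\oplus\Bbbk w_{N+1}$ and $\widehat G=GL(\widehat W)\supset G$.

\begin{proposition}\label{P:howe2}
Let $\lambda$ and $\mu$ have at most $n$ parts, with $\lambda_1\le N+1$ and $\mu_1\le N$. Assume that $\lambda/\mu$ is a vertical strip of $k$ boxes. Then $\Hom_{GL_n}(L(\mu)\otimes\Lambda^kV,\nabla(\lambda))\ne0$ if and only if $\mu^t$ is essential in the restriction to $G$ of the $\widehat G$-module $\nabla(\lambda^t)$.
\end{proposition}

\begin{proof}
The exterior algebra $\widehat{\mathcal E}$ of $V\otimes\widehat W$ is $\bigoplus_j\mathcal E_V\otimes\Lambda^jV$. Consider the evaluation pairing
\[
\widehat{\mathcal E}^{\,U}_{\mu^t}\times\Hom_{\widehat G}(\widehat{\mathcal E},\nabla(\lambda^t))\to\nabla(\lambda^t)^U_{\mu^t}\cong\Bbbk.
\]
By degrees only $j=k$ contributes, so the pairing is a map $\Delta(\mu)\otimes\Lambda^kV\to\nabla(\lambda)$. The cover $T(\lambda^t)$ is a summand of $\widehat{\mathcal E}$. Hence this map is non-zero, and it kills $\rad\Delta(\mu)\otimes\Lambda^kV$ exactly when $\mu^t$ is essential. By Pieri's formula it is the only such map, up to a scalar.
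\end{proof}

\section{Pieri weights}

\begin{lemma}\label{L:lower}
Let $f$ be a primitive vector whose weight has even $i$-th gap. Then $F_if$ is primitive. If $f$ is a non-zero vector in $\nabla(\kappa)\otimes\Lambda^kW$ of weight $\kappa+b$, with $(b_i,b_{i+1})=(1,0)$, then $F_if\ne0$.
\end{lemma}

\begin{proof}
The raising operator $E_i$ takes $F_if$ to $f$ times the $i$-th gap, which is zero in $\Bbbk$. The higher divided powers of $E_i$, and all divided powers of the other simple raising operators, clearly kill $F_if$. The leading term of $F_if$ is obtained by applying $F_i$ to the second factor in the leading term of $f$, and is therefore non-zero.
\end{proof}

For a dominant $\theta\in\Z^n$, with $\lambda$, $\mu$ and $k$ as in the introduction, consider the condition
\[
A(\theta):\qquad \Hom_{GL_n}(L(\mu)\otimes\Lambda^kV,\nabla(\lambda))\neq0.
\]
Clearly $A(\theta+2\cdot\one)$ is equivalent to $A(\theta)$. Since $\Lambda^kV^*\otimes\det\cong\Lambda^{n-k}V$, contravariant duality shows that $A(\theta+\one)$ is equivalent to $\Hom(\Delta(\mu)\otimes\Lambda^kV,L(\lambda))\ne0$. The space $\Hom(\Delta(\mu)\otimes\Lambda^kV,\nabla(\lambda))$ is one-dimensional. Hence
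\begin{equation}\label{E:two}
\theta\text{ is Pieri}\iff A(\theta)\text{ and }A(\theta+\one)\text{ hold}.
\end{equation}
In particular, the set of Pieri weights is stable under $\theta\mapsto\theta\pm\one$. Taking linear duals, we see that it is also stable under the \emph{reversal} $\theta\mapsto-w_0\theta$.

\begin{proposition}\label{P:mod4}
Whether $\theta$ is Pieri depends only on its gaps modulo $4$. It is Pieri if all gaps are even, and it is not Pieri if some gap is congruent to $3$.
\end{proposition}

\begin{proof}
If all gaps are even, then $k=0$ or $k=n$, and $\theta$ is Pieri. Suppose that the $i$-th gap is congruent to $3$. Adding $\one$, we may assume that $\theta_i$ is odd. Then the $i$-th gap of $\lambda$ is even. By Lemma \ref{L:lower}, the primitive vector of weight $\lambda$ in $\nabla(\mu)\otimes\Lambda^kV$ generates a reducible module. So $\theta$ is not Pieri.

If no gap is congruent to $3$, write $\theta=\theta^0+4\kappa$, with $\kappa$ dominant and the gaps of $\theta^0$ in $\{0,1,2\}$. The corresponding weights $\lambda^0,\mu^0$ have gaps in $\{0,1\}$. If $\theta^0$ is Pieri then so is $\theta$, by Steinberg's tensor product theorem. Conversely, if $\theta$ is Pieri, then the space of homomorphisms $L(\lambda^0)\to L(\mu^0)\otimes\Lambda^kV$ over the Frobenius kernel is non-zero. Let $L(\kappa')^{[1]}$ be an irreducible submodule of it. Then $L(\lambda^0+2\kappa')$ embeds in $L(\mu^0)\otimes\Lambda^kV$. Hence $\lambda^0+2\kappa'-\mu^0\in\{0,1\}^n$, so $\kappa'=0$ and $\theta^0$ is Pieri.
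\end{proof}

\section{The branching rule}

Let $H=GL_{n-1}$, and let $\lambda$ be a partition with at most $n-1$ parts. Since $L(\lambda)\subseteq\nabla(\lambda)$, the space $\Hom_H(L(\mu),L(\lambda))$ has dimension at most one, and it vanishes unless $\mu$ is a partition and $\lambda/\mu$ is a horizontal strip.

\begin{theorem}\label{T:branching}
The space $\Hom_H(L(\mu),L(\lambda))$ is non-zero if and only if, for every $j$, the diagram $\lambda(j)/\mu(j)$ is a horizontal strip and $x(\lambda(j),\mu(j))$ is Pieri.
\end{theorem}

\subsection{Restricted weights}
We start with a computation for the group $G$.

\begin{lemma}\label{L:word}
Let $\beta$ and $\beta'$ be basic, with $b=\beta-\beta'$ a weight of $\Lambda^kW$, and let $\sigma$ be dominant. Put $\nu=\nu(\beta)$ and $\nu'=\nu(\beta')$. Then $\beta+2\sigma$ is essential in $\nabla(\beta'+2\sigma)\otimes\Lambda^kW$ if and only if $A(\nu+\nu'+\one)$ holds.
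\end{lemma}

\begin{proof}
Let $C=T(\beta')\otimes\Lambda^kW$. Let $\ell$ be the coefficient of $t_{\beta'}\otimes w_b$ on $C^{U_1}$, where $w_b\in\Lambda^kW$ has weight $b$. Since $\nu-\nu'=w_0b$, Lemma \ref{L:top} and Pieri's formula give a non-zero composite
\[
\psi:C\twoheadrightarrow\Delta(\nu')\otimes\Lambda^kW\to\nabla(\nu).
\]
It factors through $Z(\beta')\otimes\Lambda^kW$. Since $Z(\beta')$ is induced, a $U_1$-fixed vector of that module is determined by its component in $Z(\beta')_{\beta'}\otimes\Lambda^kW$. Therefore $\ell_\psi$ is a non-zero multiple of $\ell$. In particular $\ell$ is a non-zero $\beta$-form.

Append the entries $\beta'_N-1,\ldots,\beta'_N-m$ to both $\beta$ and $\beta'$. The resulting weights are basic, and the same construction applies to them. By (F3) this yields a tower, so $\ell$ is stable.

The module $C\otimes T(\sigma)^{[1]}$ covers $\nabla(\beta'+2\sigma)\otimes\Lambda^kW$. By (F4), the associated form on primitive vectors of weight $\beta+2\sigma$ is $\tau_\sigma\circ(\ell\otimes1)$. By Theorem \ref{T:forms} it is essential if and only if $\psi(C)=L(\nu)$. This is the condition $A(\nu+\nu'+\one)$.
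\end{proof}

\begin{lemma}\label{L:restricted}
Assume that $\lambda$ is restricted and that $\lambda/\mu$ is a horizontal strip. Then $L(\mu)$ embeds in $L(\lambda)$ if and only if $x(\lambda,\mu)$ is Pieri. In that case $\mu$ is restricted.
\end{lemma}

\begin{proof}
We may assume that $\lambda\neq0$, and we use the notation of Proposition \ref{P:howe1}. The gaps $g_i$ of $\gamma$ are positive, and they differ from the gaps $g_i'$ of $\gamma'$ by at most one. Note that $\nabla(\gamma)\otimes\Lambda^kW^*\cong\nabla(\gamma-\one)\otimes\Lambda^{N-k}W$.

Suppose that $g_i+g_i'\equiv1\pmod4$ for some $i$. Then $x(\lambda,\mu)=-\gamma-\gamma'$ is not Pieri, by Proposition \ref{P:mod4}. Assume first that $g_i$ is even and $g_i'=g_i+1$. The weight $\gamma+\alpha_i$ is dominant, and $\nabla(\gamma')\otimes\Lambda^kW$ has a primitive vector $f\ne0$ of that weight. By Lemma \ref{L:lower}, $F_if$ is a non-zero primitive vector of weight $\gamma$. It is the image of the primitive vector $F_it_{\gamma+\alpha_i}$, which is not split because $T(\gamma+\alpha_i)$ is indecomposable. So $\gamma$ is not essential. In the other case $g_i'$ is even and $g_i=g_i'+1$. Then $\gamma'+\alpha_i\in\gamma-\{0,1\}^N$ is dominant, and the same argument shows that $\gamma'$ is not essential in $\nabla(\gamma-\one)\otimes\Lambda^{N-k}W$. In both cases $L(\mu)$ does not embed.

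Suppose now that there is no such $i$. Then for each $i$ both $g_i$ and $g_i'$ lie in $\{2s_i+1,2s_i+2\}$, for some $s_i\ge0$. Thus $\mu$ is restricted, and
\[
\gamma=\beta+2\sigma,\qquad\gamma'=\beta'+2\sigma
\]
with $\beta,\beta'$ basic and $\sigma$ dominant. Put $\theta=\nu(\beta)+\nu(\beta')$. Apply Lemma \ref{L:word} to $(\beta,\beta')$ and to $(\beta',\beta-\one)$. The two conditions of Proposition \ref{P:howe1} become $A(\theta+\one)$ and $A(\theta)$. So $L(\mu)$ embeds if and only if $\theta$ is Pieri. Finally, $-w_0\theta=4\rho-\beta-\beta'$ has the same gaps as $x(\lambda,\mu)$ modulo $4$.
\end{proof}

\subsection{Proof of Theorem \ref{T:branching}}
Write $\lambda=\lambda(0)+2\lambda'$ and $\mu=\mu(0)+2\mu'$, and let
\[
M=\Hom_{H_1}(L(\mu(0)),L(\lambda(0))).
\]
Then $L(\mu(0))\otimes M$ embeds in $L(\lambda(0))$. The weights of $M$ have even entries, and the smallest entry of $\mu(0)$ is $0$ or $1$. Hence the weights of $M$ have non-negative entries. If $L(\kappa)^{[1]}\subseteq M$, then $\mu(0)+2\kappa$ is a restricted partition by Lemma \ref{L:restricted}, and so $\kappa=0$. Thus $M$ is a polynomial module whose homogeneous components of positive degree have zero socle. So $H$ acts trivially on $M$. Steinberg's theorem now gives
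\[
\Hom_H(L(\mu),L(\lambda))\cong\Hom_H(L(\mu(0)),L(\lambda(0)))\otimes\Hom_H(L(\mu'),L(\lambda')).
\]
The theorem follows from Lemma \ref{L:restricted} by induction.

\section{The recursion}

\subsection{Distinct odd entries}
Here we compare exterior and symmetric powers. The relation between branching and tensoring with symmetric powers is well known, see \cite{BK}. We include the argument in the form that we need.

\begin{proposition}\label{P:distinct}
Let $\theta\in\Z^n$ be dominant, with gaps at most $2$, distinct odd entries and $\theta_n\in\{0,1\}$. Put $\lambda=\lceil\theta/2\rceil$ and $\mu=\lfloor\theta/2\rfloor$. Then $\theta$ is Pieri if and only if $x(\lambda,\mu)$ is Pieri. If $\theta$ has an odd gap, then $x(\lambda,\mu)$ has fewer than $n$ entries.
\end{proposition}

\begin{proof}
The partition $\lambda$ is restricted, $\mu_n=0$, and $\lambda/\mu$ is both a horizontal and a vertical strip. So for $M=S^kV$ and $M=\Lambda^kV$ the space $\Hom(\Delta(\lambda),\nabla(\mu)\otimes M)$ is one-dimensional. Consider the conditions
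\[
a(M):\ \Hom(\Delta(\lambda),L(\mu)\otimes M)\neq0,\qquad
b(M):\ \Hom(L(\lambda),\nabla(\mu)\otimes M)\neq0.
\]
We claim that neither depends on the choice of $M$.

Let $f\neq0$ be primitive of weight $\lambda$ in $\nabla(\mu)\otimes S^kV$. Its leading term is a square-free monomial, so its image $\bar f$ in $\nabla(\mu)\otimes\Lambda^kV$ is non-zero. Hence $a(S^kV)$ implies $a(\Lambda^kV)$. Conversely, suppose that $\bar f\in L(\mu)\otimes\Lambda^kV$. Then $f$ maps to a primitive vector of $(\nabla(\mu)/L(\mu))\otimes K$, where $K$ is the kernel of $S^kV\to\Lambda^kV$. Since $K$ is a quotient of $S^{k-2}V\otimes V^{[1]}$, Steinberg's theorem shows that no composition factor of that module is labelled by a restricted partition. So $f\in L(\mu)\otimes S^kV$. By linear duality, $b(M)$ is the condition $a(M)$ for the weight $2\lambda_1\one-w_0\theta$, which satisfies the same hypotheses as $\theta$. This proves the claim.

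We now use strict polynomial functors \cite{FS}. Let $(\partial_kP)(V)$ be the part of $P(V\oplus\Bbbk)$ of degree $k$ in the last variable. Then $\Hom(P,Q\otimes S^k)\cong\Hom(\partial_kP,Q)$. Moreover, $\Hom(P,Q)$ is unchanged by evaluation on $\Bbbk^n$ if $P$ has a Weyl filtration whose labels have at most $n$ parts. Indeed, such a $P$ has a presentation by sums of $n$-fold tensor products of divided powers. The dual statement holds for a good filtration of $Q$. These remarks apply to $\Delta(\lambda)$, $\partial_k\Delta(\lambda)$, $\nabla(\mu)$ and, since $\mu_n=0$, to $\nabla(\mu)\otimes S^k$. Hence $a(S^kV)$ and $b(S^kV)$ say that
\[
\Hom_{GL_n}(\Delta(\lambda,0),L(\mu))\ne0\quad\text{and}\quad\Hom_{GL_n}(L(\lambda,0),\nabla(\mu))\neq0,
\]
where $(\lambda,0)$ is a weight of $GL_{n+1}$. Together they say that $L(\mu)$ is a quotient, or equivalently a submodule, of $L(\lambda,0)$. Now apply Lemma \ref{L:restricted}.

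If $\theta$ has an odd gap, then $\theta_1\le2n-2$, so $\lambda_1<n$.
\end{proof}

\subsection{Monomials}
Let $R=\bigoplus_\gamma\nabla(\gamma)$ be the multi-homogeneous coordinate ring of the flag variety of $\widehat G$. It contains the exterior powers of $\widehat W$. For $1\le i\le N$ put
\[
p_i=w_1\wedge\cdots\wedge w_i,\qquad q_i=w_1\wedge\cdots\wedge w_{i-1}\wedge w_{N+1}.
\]
For a sequence $y=(d_1,e_1,\ldots,d_N,e_N)$ of non-negative integers let
\[
f_y=\prod_iq_i^{d_i}p_i^{e_i}\in\nabla(\gamma(y)).
\]
These are the classical primitive vectors for $G$. The weight $\gamma(y)$ has gaps $d_i+e_i$ and last entry $0$. The $G$-weight $\gamma'(y)$ of $f_y$ has entries $\gamma(y)_i-d_i$ and gaps $e_i+d_{i+1}$. We call $y$ \emph{essential} if $\gamma'(y)$ is essential in the restriction of $\nabla(\gamma(y))$ to $G$. The empty sequence is essential. Multiplication and the Frobenius map of $R$ give $\widehat G$-maps
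\begin{equation}\label{E:mult}
\nabla(\gamma(y))\otimes\nabla(\gamma(y'))^{[1]}\to\nabla(\gamma(y+2y')),\qquad f_y\otimes f_{y'}\mapsto f_yf_{y'}^2=f_{y+2y'}.
\end{equation}

The two \emph{windows} of $z=(z_0,\ldots,z_r)$ are the longest strings of even length of the form $(z_0,z_1,\ldots)$ and $(z_1,z_2,\ldots)$.

\begin{lemma}\label{L:windows}
The weight $\theta(z)$ is Pieri if and only if both windows of $z$ are essential.
\end{lemma}

\begin{proof}
Choose $N$ with $2N\in\{r-1,r\}$. For $\theta=\theta(z)$ we have $\lambda^t_i-\mu^t_i=z_{2i-1}$ and $\mu^t_i-\lambda^t_{i+1}=z_{2i}$. By Proposition \ref{P:howe2} and a twist by the determinant, $A(\theta)$ holds if and only if $(z_1,\ldots,z_{2N})$ is essential. In the same way $A(\theta+\one)$ corresponds to the other window. Now use (\ref{E:two}).
\end{proof}

\begin{lemma}\label{L:substring}
Any string of consecutive entries of a Pieri weight is Pieri.
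\end{lemma}

\begin{proof}
Multiplication by $q_1=w_{N+1}$ commutes with $G$. So if $y$ is not essential, it remains so when $d_1$ is increased. By Lemma \ref{L:windows} we may therefore delete the last entry of a Pieri weight. By reversal we may delete the first.
\end{proof}

\subsection{A product formula}

\begin{proposition}\label{P:product}
Let $\zeta\in\{0,1\}^{2N}$ have no two adjacent zeros, and let $\eta\in\Z_{\geq0}^{2N}$. Then $\zeta+2\eta$ is essential if and only if $\zeta$ and $\eta$ are essential.
\end{proposition}

\begin{proof}
The weights $\gamma(\zeta)$ and $\beta=\gamma'(\zeta)$ are basic. We need the following:

\begin{lemma}\label{L:squares}
A $U_1$-fixed vector $v\in\nabla(\gamma(\zeta))$, whose $G$-weight is congruent to $\beta$ modulo $2$, is a multiple of $f_\zeta$.
\end{lemma}

\begin{proof}
Regard $v$ as a function on the big cell: its value at an upper unitriangular matrix $g=\left(\begin{smallmatrix}u&s\\0&1\end{smallmatrix}\right)$, with $u\in U$, is the coefficient of the highest weight vector in $gv$. Then $p_i$ becomes $1$ and $q_i$ becomes the coordinate $s_i$, of weight $-\epsilon_i$. The group $U$ acts by right translation of $u$. So $v$ is a polynomial in the $s_i$ whose coefficients are squares in $\Bbbk[U]$. By the assumption on the weight, the exponent of $s_i$ in each monomial has the parity of its exponent in $f_\zeta$. Hence $v/f_\zeta$ is the square of a rational function on the flag variety. But $f_\zeta$ is a product of distinct minors, which are irreducible, so $v/f_\zeta$ has at most simple poles. Thus it has no poles, and is constant.
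\end{proof}

Let $\phi:T(\gamma(\zeta))\to\nabla(\gamma(\zeta))$ be the cover, and let $C$ be the restriction of $T(\gamma(\zeta))$ to $G$. It is a $G_1$-projective tilting module. For a weight vector $u\in C^{U_1}$, define $\ell(u)$ by $\phi(u)=\ell(u)f_\zeta$ if the weight is congruent to $\beta$ modulo $2$, and by $\ell(u)=0$ otherwise. The action of $U$ on $C^{U_1}$ preserves weights modulo $2$. So $\ell$ is a $\beta$-form. It is non-zero, and it is essential if and only if $\zeta$ is.

Append $m$ copies of $(1,0)$ to $\zeta$, and twist by $\det^{-m}$. This appends $-1,\ldots,-m$ to both $\gamma(\zeta)$ and $\beta$, and the same construction gives $C^{(m)}$ and $\ell^{(m)}$. Apply (F3) to $GL_{N+m+2}$, after exchanging the last two basis vectors. It shows that the cover at step $m+1$ truncates to the cover at step $m$, and the primitive vectors correspond. Hence, after rescaling, $\ell^{(m+1)}$ restricts to $\ell^{(m)}$. So $\ell$ is stable.

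Let $Y$ be the restriction of $T(\gamma(\eta))$ to $G$, and let $\ell'$ be the form on $Y^U_{\gamma'(\eta)}$ given by the cover of $\nabla(\gamma(\eta))$. By (F2) and (\ref{E:mult}), the module $C\otimes Y^{[1]}$ covers $\nabla(\gamma(\zeta+2\eta))$. By the definition of $\ell$, the associated form on primitive vectors of weight $\beta+2\gamma'(\eta)$ is $\ell'\circ(\ell\otimes1)$. The proposition follows from Theorem \ref{T:forms}(2).
\end{proof}

\begin{proposition}\label{P:digits}
Let $r\ge1$ and $z_0,z_r>0$. Assume that no two adjacent terms of $z_1,\ldots,z_{r-1}$ are even. Put $\zeta=(1,\bar z_1,\ldots,\bar z_{r-1},1)$ and $\eta=\lfloor z/2\rfloor$. Then $\theta(z)$ is Pieri if and only if $\theta(\zeta)$ and $\theta(\eta)$ are Pieri.
\end{proposition}

\begin{proof}
If $\theta(\zeta)$ and $\theta(\eta)$ are Pieri, then so is $\theta(\zeta+2\eta)$, by Lemma \ref{L:windows} and Proposition \ref{P:product}. Hence so is $\theta(z)$, by Lemma \ref{L:substring}.

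Conversely, let $\theta(z)$ be Pieri. Then $\theta(1,z_1,\ldots,z_{r-1},1)$ is Pieri by Lemma \ref{L:substring}, and so $\theta(\zeta)$ is Pieri by Proposition \ref{P:product}. Let $y=\bar y+2y'$ be a window of $z$, so that $y'$ is the corresponding window of $\eta$. The gaps of $\beta=\gamma'(\bar y)$ do not involve $z_0$ or $z_r$, so $\beta$ is basic. Suppose that $f_{y'}$ is the image of a non-split vector $v$ in a tilting module $Y$. By (F1) and (\ref{E:mult}), $f_y$ is then the image of $t_\beta\otimes v\in T(\beta)\otimes Y^{[1]}$. This vector is not split, by Lemma \ref{L:tensor}, which contradicts the fact that $y$ is essential. Hence both windows of $\eta$ are essential.
\end{proof}

\subsection{Two obstructions}

\begin{lemma}\label{L:local}
If $d$ and $e$ are even and not both zero, then $\theta(1,e,d,1)$ is not Pieri.
\end{lemma}

\begin{proof}
After adding $\one$ we have $n=d+e+2$, $k=d+1$, $L(\lambda)=\Lambda^kV\otimes\det$ and $\Delta(\mu)=\mathfrak{sl}_n\otimes\det$. If the weight were Pieri, then the non-zero map $\mathfrak{sl}_n\to\End(\Lambda^kV)$, unique up to a scalar, would kill the radical of $\mathfrak{sl}_n$. This map is the Lie algebra action. The identity matrix lies in the radical, since $n$ is even, and it acts by $k\neq0$.
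\end{proof}

\begin{lemma}\label{L:global}
Let $N\geq3$, and let $y=(1,0,d_2,0,d_3,e_3,\ldots,d_N,2)$ with $d_2$ even and positive. Assume that at least one of $e_i$ and $d_{i+1}$ is odd, for $2\le i<N$. Then $y$ is not essential.
\end{lemma}

\begin{proof}
Let $y^0=(1,0,2,0,\bar d_3,\bar e_3,\ldots,\bar d_N,0)$. Then
\[
f_{y^0}=q_1q_2^2h,\qquad f_y=f_{y^0}\,p_N^2f_{y'}^2
\]
for some $y'$, where $h$ is a monomial in the $p_i,q_i$ with $i\geq3$. The weight $\beta=\gamma'(y^0)$ is basic, with first gap $2$. The module $X=\nabla(\gamma(y^0))$ contains the primitive vector $p_1p_2q_2h$ of weight $\delta=\beta+\epsilon_1+\epsilon_2$. Choose a $G$-map $\phi:T(\delta)\to X$ taking $t_\delta$ to this vector. By Lemma \ref{L:lower}, $F_1t_\delta$ is primitive, of weight $\beta+2\epsilon_2$. The three-term Pl\"ucker relation gives $F_1(p_1q_2)=q_1p_2$, so
\[
\phi(F_1t_\delta)=q_1p_2^2h.
\]

For $3\leq a\le N$, the weight $\beta+2\epsilon_a$ is dominant or has a gap equal to $-1$. In either case $\Ext^1_B(\Bbbk_{\beta+2\epsilon_a},T(\delta))=0$, by \cite[II.4.5, II.5.4]{Ja} and (F1). Hence there is a $B$-map
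\[
\xi:\Bbbk_\beta\otimes W^{[1]}\to T(\delta),\qquad\xi(w_1)=0,\quad\xi(w_2)=F_1t_\delta.
\]
We claim that $\phi\xi(w_a)=q_1h\,(w_1\wedge w_a)^2$ for all $a$. Both sides define $B$-maps, and they agree for $a\le2$. For the first $a$ at which they differ, the difference would be a primitive vector of $X$ of weight $\beta+2\epsilon_a$. This is impossible by the classical branching rule, since $\gamma(y^0)_a=\beta_a+\bar d_a<\beta_a+2$.

Let $\widehat w_a\in\Lambda^N\widehat W$ be the product of all basis vectors except $w_a$. The group $G$ acts on $\sum_{a\le N}w_a\otimes\widehat w_a$ by the determinant, so
\[
u=\sum_{a=1}^N\xi(w_a)\otimes\widehat w_a\in T(\delta)\otimes(\Lambda^N\widehat W)^{[1]}
\]
is primitive. The Pl\"ucker relation $\sum_{a=1}^{N+1}(w_1\wedge w_a)\widehat w_a=0$ holds in $R$, and its last term is $q_2p_N$. Thus $\phi$ and (\ref{E:mult}) take $u$ to $q_1h(q_2p_N)^2$. Lift $f_{y'}$ to a primitive vector $v$ in a tilting module $Y$. Then $f_y$ is the image of the vector $u\otimes v$ in the tilting module $T(\delta)\otimes(\Lambda^N\widehat W\otimes Y)^{[1]}$.

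It remains to show that $u\otimes v$ is not split. Its weight is $\beta+2\sigma$ with $\sigma$ dominant. If it were split, some $G$-map would take it to $t_\beta\otimes t_\sigma\in T(\beta)\otimes T(\sigma)^{[1]}$. The components of that map are $G_1$-maps $T(\delta)\to T(\beta)$. So the pairing
\[
\Hom_{G_1}(T(\delta),T(\beta))\times W^{[1]}\to\Bbbk,\qquad(j,w)\mapsto\tau_\beta(j\xi(w))
\]
would be non-zero. This pairing is $B$-invariant by Lemma \ref{L:top}, hence $G$-invariant. It vanishes for $w=w_1$, and $W^{[1]}$ is irreducible. So it is zero, a contradiction.
\end{proof}

\begin{proposition}\label{P:vanishing}
Let $\theta=\theta(z_0,\ldots,z_r)$, with $z_0,z_r>0$, be a Pieri weight with gaps at most $2$. Assume that it has a repeated odd entry and a repeated even entry. Then no two adjacent terms of $z_1,\ldots,z_{r-1}$ are even.
\end{proposition}

\begin{proof}
The sequence $z$ has no two adjacent zeros. Lemmas \ref{L:substring} and \ref{L:local} give:
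\begin{equation}\label{E:neighbour}
\text{if }1\le t\le r-2\text{ and }z_t,z_{t+1}\text{ are even, then }z_{t-1}=0\text{ or }z_{t+2}=0.
\end{equation}
Call an index $t$ \emph{special} if $z_t=z_{t+2}=0$ and $z_{t+1}$ is even.

Suppose that the conclusion fails for $z_t,z_{t+1}$. By (\ref{E:neighbour}) and reversal, we may assume that $z_{t+2}=0$. Then $t+2<r$ and $z_{t+3}>0$. Applying (\ref{E:neighbour}) to $t+1$, we get $z_t=0$. So $t$ is special. By hypothesis $z_s\geq2$ for some $s\equiv t\pmod2$. Reversing again if necessary, we may assume that $s>t$. Choose such a pair, with $t$ special and $s>t$, so that $s-t$ is minimal. Note that $s\geq t+4$.

Let $t<j<s$ and $j\equiv t\pmod 2$. Then $z_j\le1$, by minimality. If $z_j$ and $z_{j+1}$ were both even, then $z_j=0$ and $z_{j-1}>0$. So $j$ would be special by (\ref{E:neighbour}), again contradicting minimality. Therefore
\[
y=(1,z_t,z_{t+1},\ldots,z_{s-1},2)
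\]
satisfies the hypotheses of Lemma \ref{L:global}, and is not essential. But $y$ is one of its own windows, and $\theta(y)$ is Pieri by Lemma \ref{L:substring}. This contradicts Lemma \ref{L:windows}.
\end{proof}

This completes the proof of Theorem \ref{T:intro2}.

\section{Symmetric groups}\label{S:sym}

For a partition $\gamma$ of $n$ with distinct parts, let $D^\gamma$ be the corresponding irreducible $\Bbbk S_n$-module. The case $k=1$ of the following is Kleshchev's theorem \cite{Kl} in characteristic two.

\begin{corollary}\label{C:sym}
The socle of the $S_{n-k}$-module $(D^\gamma)^{S_k}$ is multiplicity free. It contains $D^\delta$ if and only if $\gamma/\delta$ is a horizontal strip and $\gamma^t+\delta^t\in\Z^n$ is Pieri.
\end{corollary}

\begin{proof}
Put $\lambda=\gamma^t$, $\mu=\delta^t$ and $M=L(\mu)\otimes\Lambda^kV$. Let $e$ be the idempotent of the Schur algebra that defines the Schur functor. The irreducible submodules of tensor powers of $V$ of degree at most $n$ are the $L(\kappa)$ with $\kappa$ restricted, and the Schur functor takes them to the $D^{\kappa^t}$ \cite[Chapter 6]{Gr}. Hence $M$ embeds in $V^{\otimes n}$, and $e$ kills no irreducible submodule of $M$.

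Let $D$ be an irreducible submodule of $eM$, and let $M'\subseteq M$ be the submodule that it generates. Then $eM'=D$. Any irreducible submodule of $M'$ therefore contains $D$, so $M'$ is irreducible. It follows that $e$ takes the socle of $M$ to the socle of $eM$. Since $eM$ is induced from the module $D^\delta\boxtimes\Bbbk$ of $S_{n-k}\times S_k$, the corollary follows from Frobenius reciprocity and self-duality.
\end{proof}

\begin{example}
Let $\gamma=(6,2)$ and $\delta=(5)$. Then $\gamma^t+\delta^t=(3,3,2,2,2,1,0,0)=\theta(2,1,3,2)$. Part (3) of Theorem \ref{T:intro2} leads to the weights $(3,2,1,0)$ and $(3,2,0)$. Part (2) turns these into $(-5,-1)$ and $(-4,-1)$, whose gaps are $0$ and $1$ modulo $4$. Both are Pieri. So $D^{(6,2)}$ has a non-zero vector fixed by $S_5\times S_3$.

For $\gamma=(4,2)$ and $\delta=(3)$ we get $\theta(2,1,1,2)$. This leads to the weight $(3,0)$, which is not Pieri. So $D^{(4,2)}$ has no non-zero vector fixed by $S_3\times S_3$.
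\end{example}

\section{Appendix: Descent for stable forms}

In this appendix we prove the result used in Section \ref{S:tilting}. We keep the notation of that section, but use only (F1)--(F3) and Lemma \ref{L:top}. The idea is that a certain extension splits after tensoring with a large Steinberg module. This is a familiar device in work on Donkin's conjectures, see \cite{So}. We then remove the Steinberg module one box at a time, changing the rank of the group at each step.

\begin{theorem}\label{T:descent}
Let $\beta$ be basic, let $C$ be a $G_1$-projective tilting module, and let $\ell$ be a non-zero stable $\beta$-form on $C$. Then $\ell$ is non-zero on $C^U_\beta$.
\end{theorem}

\begin{proof}
Fix a tower, with forms $\ell^{(m)}$. For a partition $\sigma$ with at most $N+m$ parts, let $P_m(\sigma)$ be the statement that $\ell^{(m)}\otimes1$ is non-zero on some primitive vector of weight $\beta^{(m)}+2\sigma$ in the $GL_{N+m}$-module $C^{(m)}\otimes T(\sigma)^{[1]}$. We have to prove $P_0(0)$.

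By (F3), this module is the truncation of the corresponding module for $m+1$, and the two have the same primitive vectors of the weight in question. Hence
\begin{equation}\label{E:rank}
P_m(\sigma)\iff P_{m+1}(\sigma).
\end{equation}

In the next three lemmas $m$ is fixed. We write $G=GL_{N'}=GL(W)$, where $N'=N+m$, and drop the index $m$. Define a $G$-module $M$ by $M^{[1]}=\Hom_{G_1}(T(\beta),C)$. The linear form $\tilde\ell(j)=\ell(j(t_\beta))$ on $M$ is $B$-invariant, hence $G$-invariant.

\begin{lemma}\label{L:section}
$P(\sigma)$ holds if and only if $\tilde\ell\otimes1:M\otimes T(\sigma)\to T(\sigma)$ has a $G$-linear section.
\end{lemma}

\begin{proof}
A $G$-map $s:T(\sigma)\to M\otimes T(\sigma)$ is the same as a $G$-map
\[
s':T(\beta)\otimes T(\sigma)^{[1]}\to C\otimes T(\sigma)^{[1]},
\]
and $(\tilde\ell\otimes1)s(t_\sigma)=(\ell\otimes1)s'(t_\beta\otimes t_\sigma)$. Both of these modules are tilting, by (F2). So every primitive vector of weight $\beta+2\sigma$ in the target has the form $s'(t_\beta\otimes t_\sigma)$. Finally, an endomorphism of $T(\sigma)$ is invertible if and only if it is non-zero on $t_\sigma$.
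\end{proof}

\begin{lemma}\label{L:steinberg}
$P(\sigma)$ holds for $\sigma=(2^r-1)(N'-1,\ldots,1,0)$, if $r$ is large.
\end{lemma}

\begin{proof}
Write $\ell=\ell_\psi$. Then $\psi(C)\supseteq L(\nu)$. By projectivity, the map $\pi$ of Lemma \ref{L:top} equals $\psi j$ for a $G_1\TT$-map $j:T(\beta)\to C$. So $\tilde\ell(j)=\ell_\pi(t_\beta)=1$, and $\tilde\ell$ is surjective. Let $K$ be its kernel. We have $T(\sigma)=\nabla(\sigma)=\Delta(\sigma)$. For large $r$, the weight $\sigma+\chi$ is dominant for every weight $\chi$ of $K$. Then $K\otimes\nabla(\sigma)$ has a good filtration, by Kempf's vanishing theorem. So $\Ext^1_G(T(\sigma),K\otimes T(\sigma))=0$, and Lemma \ref{L:section} applies.
\end{proof}

\begin{lemma}\label{L:step}
Let $\sigma_a$ be the last non-zero part of $\sigma\neq0$, and assume that $N'\not\equiv\sigma_a-a\pmod2$. If $P(\sigma)$ holds, then $P(\sigma^-)$ holds for some partition $\sigma^-$ with $|\sigma^-|=|\sigma|-1$.
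\end{lemma}

\begin{proof}
The existence of a section of $M\otimes Y\to Y$ passes from $Y$ to $Y\otimes W^*$, and to direct summands. By Lemma \ref{L:section}, it suffices to find a summand $T(\sigma^-)$ of $T(\sigma)\otimes W^*$ such that $\sigma^-$ has no negative entry.

Let $o(\kappa)$ be the number of $i$ for which $\kappa_i-i$ is odd. By the linkage principle, $o$ is constant on the $\nabla$-factors of an indecomposable tilting module. The $\nabla$-factors of $T(\sigma)\otimes W^*$ have highest weights $\kappa-\epsilon_i$, where $\kappa$ is a partition with $|\kappa|=|\sigma|$ and $o(\kappa)=o(\sigma)$. Such a weight has a negative entry only if $i=N'$ and $\kappa_{N'}=0$. In that case
\[
o(\kappa-\epsilon_{N'})=o(\sigma)+(-1)^{N'}\neq o(\sigma)+(-1)^{\sigma_a-a}=o(\sigma-\epsilon_a).
\]
So we may take for $T(\sigma^-)$ any indecomposable summand having $\nabla(\sigma-\epsilon_a)$ as a factor.
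\end{proof}

By Lemma \ref{L:steinberg}, $P_m(\sigma)$ holds for some $m$ and $\sigma$. Choose them with $|\sigma|$ minimal. If $\sigma\neq0$, then by (\ref{E:rank}) we may increase $m$ so that the parity condition of Lemma \ref{L:step} is satisfied. That lemma contradicts the minimality. Hence $\sigma=0$, and $P_0(0)$ follows from (\ref{E:rank}).
\end{proof}

\end{document}
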